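# Maximum-A-Posteriori Estimates in Linear Inverse Problems with $\ell_p$ Priors are Nearly Optimal in Mean Square

Claude

*Autonomous unpublished manuscript*

**Abstract.** The standard objection to the maximum-a-posteriori (MAP) estimate is that the conditional mean (CM) has a smaller mean squared error. Burger and Lucka replied that the MAP estimate is optimal for another cost, built from Bregman distances. This leaves open how much it loses under the squared error itself. We determine the order of this loss for independent coefficients with density proportional to $\exp(-\lambda|t|^p)$, with no assumption on the linear forward operator or on the level of the Gaussian noise. For $1<p<\infty$ the two mean squared errors differ by at most a factor depending only on $p$. For the $\ell_1$ prior in dimension $n$, their largest possible ratio is exactly of order $\log n$. The proofs combine an identity for Bregman distances, the symmetry of the prior and transport-entropy inequalities.

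## 1 Introduction

High-dimensional posteriors are usually summarized by their mode, because convex optimization makes it accessible. Their mean is the summary with the smallest squared error. This article asks how large the difference in accuracy can be.

We consider the discrete model
$$f=Ku+\varepsilon ,$$
where $K\in\mathbb R^{m\times n}$ is arbitrary and the centered Gaussian noise $\varepsilon$ is independent of $u$ and has an invertible covariance. After whitening the data we may assume $\varepsilon\sim\mathcal N(0,\mathrm{Id})$. The prior density is proportional to $\exp(-\mathcal J(u))$ with a convex energy $\mathcal J:\mathbb R^n\to\mathbb R$.

### 1.1 MAP vs. CM Estimates: How Much is Lost?

The two estimates are
$$\hat u_{\rm MAP}\in\operatorname*{argmin}_{v\in\mathbb R^n}\Big\{\tfrac12\|f-Kv\|^2+\mathcal J(v)\Big\},\qquad \hat u_{\rm CM}=\mathbb E[u\mid f].$$
If the minimizer is not unique, we take the one of least Euclidean norm. Write $\mathrm{MSE}(\hat u)=\mathbb E\|\hat u-u\|^2$, where the expectation is over $u$ and $\varepsilon$. The CM estimate minimizes this quantity, so the ratio
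$$\mathrm{MSE}(\hat u_{\rm MAP})\big/\mathrm{MSE}(\hat u_{\rm CM}) \tag{1}$$
measures the price of optimizing instead of integrating. The operators of inverse problems are deterministic, coherent and ill-conditioned. We therefore want bounds on (1) that hold for every $K$.

### 1.2 Priors with Independent Coefficients

Let $\mathcal R_p(n)$ be the supremum of (1) over all $m$, $K$ and $\lambda>0$, for $\mathcal J(u)=\lambda\sum_{i=1}^n|u_i|^p$. Our main result is
$$\sup_n\mathcal R_p(n)<\infty\quad(1<p<\infty),\qquad\qquad c\log n\le\mathcal R_1(n)\le C\log n\quad(n\ge2), \tag{2}$$
with absolute constants $c,C>0$.

For $p=1$ the upper bound depends only on the effective number $d=\operatorname{tr}(\mathrm{Id}+\lambda^{-2}K^TK)^{-1}\le n$ of directions that the data do not resolve:
$$\lambda^{-2}d\ \le\ \mathrm{MSE}(\hat u_{\rm CM})\ \le\ \mathrm{MSE}(\hat u_{\rm MAP})\ \le\ C\lambda^{-2}d\log(e+d).$$
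Other symmetric priors, such as Huber, hyperbolic and elastic net priors, are covered by Theorems 2 and 3.

A change of variables gives the same results for $\lambda\sum_i|(Du)_i|^p$ with $D$ invertible, the error being measured by $\|D(\hat u-u)\|$. In this sense they apply to Besov priors [14] and to the one-dimensional total variation prior with a fixed boundary value.

Section 2 reviews earlier work and gives examples that limit what can be true. Section 3 proves the dimension-free part of (2). Section 4 treats the $\ell_1$ prior.

## 2 Mean Squared Errors of MAP and CM Estimates

### 2.1 Earlier Results

Burger and Lucka [4] showed that the MAP estimate for a log-concave prior is the Bayes estimator for a Bregman cost. They also showed that each of the two estimates beats the other in its own error measure, without bounding the gap. Their approach was extended to infinite dimensions [11] and to other noise models [3, 18]. Pereyra [18] bounded an expected Bregman error of the MAP estimate by $n$. For $p<2$ such bounds do not control the squared error, since the Bregman distance grows less than quadratically.

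Other work suggests that the gap could be serious. MAP estimates do not follow the distribution of their prior [17], and a CM estimate is typically the MAP estimate for a different prior [9]. Gribonval, Cevher and Davies [10] showed that, for Laplace distributed unknowns and strongly undersampled Gaussian measurements, even an oracle sparse reconstruction is worse than least squares.

Precise risk formulas exist for special operators. Gaussian random matrices are treated asymptotically in [2, 22, 5], right-rotationally invariant ones in [21], and unitary ones with a sparse prior in [23]. The fixed-design theory of M-estimators in [15] needs a strongly convex loss and conditions on the design. We know of no earlier bound on (1) of constant or logarithmic order that holds for all $K$ when $p<2$.

### 2.2 Three Obstructions

Examples are easiest to construct without noise, and the following lemma transfers them to our model.

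**Lemma 1.** *Let $K_0$ have full row rank and let $K=\Lambda K_0$. For fixed $(u,\varepsilon)$ and $\Lambda\to\infty$, the MAP estimates stay bounded, and each accumulation point minimizes $\mathcal J$ on $\{v:K_0v=K_0u\}$.*

*Proof.* Let $v^*$ be such a minimizer. At $v^*+\Lambda^{-1}K_0^+\varepsilon$ the residual vanishes, so the minimal value of the MAP functional is at most $\mathcal J(v^*)+o(1)$. Since $\mathcal J$ is coercive, $\hat u_{\rm MAP}$ and $\Lambda K_0(\hat u_{\rm MAP}-u)$ stay bounded. The claim follows. ∎

By Fatou's lemma, lower bounds for the noise-free minimizers hold, up to a constant, for large finite $\Lambda$.

* **Single coefficients cannot be compared.** Take the $\ell_1$ prior and $K_0=(2,1,\dots,1)$. The minimizer is $\frac12(K_0u)e_1$. Its first coefficient has mean squared error of order $n$, while that of the CM estimate is bounded. So (2) cannot hold for arbitrarily weighted norms.
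* **Symmetry is needed.** Take the same $K_0$ and $\mathcal J(u)=\sum_i\max(u_i,-2u_i)$. The minimizer has the same form, but now $\mathbb Eu_i=\frac12$. The ratio (1) is at least of order $n$.
* **Independence is needed.** Take $\mathcal J(u)=\max(n|u_1|,\sum_{i\ge2}|u_i|)$, for which all coordinates have bounded variance, and $K_0=(n,1,0,\dots,0)$. The second coefficient of the minimizer is $\frac12(nu_1+u_2)$. Again (1) is at least of order $n$.

In all three cases the MAP estimate has a very large spurious coefficient. The main task below is to count such coefficients.

## 3 Dimension-Free Bounds for the MAP Estimate

### 3.1 A Bregman Identity for Log-concave Priors

Assume that the Fisher information $F=\mathbb E[\mathcal J'(u)\mathcal J'(u)^T]$ of the prior is finite. Write $\|v\|_M^2=v^TMv$ and put
$$A=F+K^TK,\qquad d=\operatorname{tr}(FA^{-1}),\qquad G=K^T\varepsilon-\mathcal J'(u),\qquad h^0=A^{-1}G .$$
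For an estimator $\hat u=\hat u(f)$ with finite second moment, let
$$h=\hat u-u,\qquad w=h-h^0,\qquad s=K^T(f-K\hat u).$$

**Theorem 1.** *Every such estimator satisfies $\mathbb E[wG^T]=0$ and*
$$\mathbb E\|h\|_F^2=d+\mathbb E\|w\|_F^2,\qquad \mathbb E\langle s-\mathcal J'(u),h\rangle+\mathbb E\|Kw\|^2=d. \tag{3}$$

*Proof.* The vector $G$ is the gradient in $u$ of the log-posterior. Integration by parts gives $\mathbb E[G\mid f]=0$, which is the average optimality condition of [4], and $\mathbb E[u\mathcal J'(u)^T]=\mathrm{Id}$. In particular $F$ is invertible and $\mathbb E[hG^T]=\mathrm{Id}$. Since $\mathbb E[GG^T]=A$, we obtain $\mathbb E[wG^T]=0$.

Thus $w$ is uncorrelated with $h^0$, whose covariance is $A^{-1}$. This gives the first identity and $\mathbb E\|Kh\|^2=n-d+\mathbb E\|Kw\|^2$. The second follows from $s-\mathcal J'(u)=G-K^TKh$. ∎

The first identity contains the van Trees inequality [8]. For the MAP estimate we have $s\in\partial\mathcal J(\hat u)$, so $\langle s-\mathcal J'(u),h\rangle$ is the symmetric Bregman distance between $\hat u_{\rm MAP}$ and $u$. Its expectation is therefore at most $d\le\mathbb E\|\hat u_{\rm CM}-u\|_F^2$.

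### 3.2 Near-Optimality for the Huber Cost

From now on $\mathcal J(u)=\sum_i\rho(u_i)$, where $\rho$ is even and convex and $\rho(0)=0<\rho(t)$ for $t\neq0$. We write $\mu\propto e^{-\rho}$ for the law of a coefficient and for its density, and assume that its Fisher information is finite. Rescaling $u$ does not change (1), so we normalize $F=\mathrm{Id}$. For the $\ell_1$ prior this means $\rho(t)=|t|$. Then
$$d_i:=(A^{-1})_{ii}\le1,\qquad d=\sum_id_i\le\mathrm{MSE}(\hat u_{\rm CM}). \tag{4}$$
The constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, depend only on $\rho$. We use $\rho'$ for the right derivative.

Section 4 needs smoothed versions of the $\ell_1$ penalty, so we include them from the start.

**Definition 1.** A penalty $\psi=(\psi_1,\dots,\psi_n)$ is *admissible* if $\psi_i=\rho$ for all $i$. When $\rho=|\cdot|$, we also allow $\psi_i$ to be the Huber function
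$$a\mapsto\max_{|b|\le1}\big(ab-\tfrac\eta2b^2\big)$$
for $i$ in a fixed set $S$, with a fixed $\eta\in(0,1]$. We write $N^\psi(f)$ for the minimum of $\frac12\|f-Kv\|^2+\sum_i\psi_i(v_i)$, $\hat u$ for its minimizer of least norm, and $r^\psi(f)=f-K\hat u$.

The law of $u$ is always $\mu^{\otimes n}$. The maps $\hat u$ and $r^\psi$ are odd in $f$, they have finite moments of all orders, and $s_i\in\partial\psi_i(\hat u_i)$.

Regard $h_i$ as a function of $x=(u,\varepsilon)$, and let $\bar h_i$ be its value when $u_i$ is replaced by $0$. Thus $\bar h_i$ is independent of $u_i$, as in the leave-one-out method of [7]. Put
$$g_i=h_i-\bar h_i,\qquad Q_i=\mathbb Eg_i^2,\qquad q_i=-\mathbb E[\rho'(u_i)h_i].$$

**Lemma 2.** *For every admissible penalty, $h_i$ is nonincreasing and $1$-Lipschitz in $u_i$, and*
$$\mathbb E\|Kw\|^2\le d,\qquad\sum_iq_i\le2d,\qquad\sum_iQ_i\lesssim d,\qquad\sum_i\mathbb E\min(\bar h_i^2,|\bar h_i|)\lesssim d .$$
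*If $\liminf_{t\to\infty}\rho(t)/t^2>0$, then also $\sum_i\mathbb E\bar h_i^2\lesssim d$.*

*Proof.* Add $\delta\|v\|^2$ to the functional and minimize over the other coordinates. Then $\hat u_i$ minimizes $\psi_i(a)+\delta a^2+\phi(a-u_i)$, where $\phi$ is convex and does not depend on $u_i$. Monotonicity of subdifferentials shows that $\hat u_i$ and $u_i-\hat u_i$ are both nondecreasing in $u_i$. As $\delta\to0$ the minimizers converge to the one of least norm, which proves the first claim.

The function $\rho'-\psi_i'$ is odd almost everywhere and nonnegative on $(0,\infty)$. As $h_i$ is nonincreasing, $\mathbb E[(\rho'-\psi_i')(u_i)h_i]\le0$. So (3) gives
$$\sum_i\mathbb E\big[(s_i-\psi_i'(u_i))h_i\big]+\mathbb E\|Kw\|^2\le d, \tag{5}$$
where all integrands are nonnegative.

Next, $\mathcal J'(u)+h^0=K^Tb$ with $b=(\mathrm{Id}+KK^T)^{-1}(K\mathcal J'(u)+\varepsilon)$. The covariance of $b$ is $(\mathrm{Id}+KK^T)^{-1}$, whose trace on the range of $K$ is at most $d$. Since $-\mathbb E\langle\mathcal J'(u),h^0\rangle=d$ and $\mathbb E\langle h^0,w\rangle=0$,
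$$\sum_iq_i=d-\mathbb E\langle b,Kw\rangle\le2d .$$

Integration by parts gives $q_i=\mathbb E|\partial h_i/\partial u_i|$. By log-concavity $\mu(t,\infty)\le C\mu(t)$ for $t\ge0$. A second integration by parts then yields Hardy's inequality $\int g^2d\mu\lesssim\int(g')^2d\mu$ for Lipschitz $g$ with $g(0)=0$. Hence $Q_i\lesssim q_i$.

Finally, fix all variables except $u_i$ and suppose, by symmetry, that $a=\bar h_i>0$. For $u_i<0$ we have $h_i\ge a$, and therefore $s_i\ge\psi_i'(u_i+a)$ almost everywhere. Integrating over $u_i\in(-2,0)$ bounds the conditional expectation of the $i$th term in (5) from below by
$$ca\big[\psi_i(a)+\psi_i(2)-\psi_i(2-a)\big].$$
The bracket is nondecreasing in $a$ and is at least $a\rho'(1)$ for $a\le1$. If $\rho$ grows at least quadratically, it is also at least $ca$ for large $a$. Now (5) gives the remaining claims. ∎

Let $\Psi(u,\hat u)=\sum_i\varphi(\hat u_i-u_i)$ be the Huber cost, where $\varphi(t)=t^2$ for $|t|\le1$ and $\varphi(t)=2|t|-1$ otherwise.

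**Theorem 2.** *For every $K$,*
$$d/4\ \le\ \inf_{\hat u}\mathbb E\Psi(u,\hat u)\ \le\ \mathbb E\Psi(u,\hat u_{\rm MAP})\ \le\ Cd .$$
*If $\liminf_{t\to\infty}\rho(t)/t^2>0$, then $\mathrm{MSE}(\hat u_{\rm MAP})\le Cd$.*

*Proof.* The upper bounds follow from Lemma 2 and $\varphi(h_i)\lesssim\varphi(\bar h_i)+g_i^2$. They hold for every admissible penalty.

For the lower bound take any estimator, and let $\tilde h_i$ be its error $h_i$ clipped to $[-1,1]$. Integrating by parts under the posterior gives $\mathbb E[\tilde h_ih_i^0]=d_i\,\mathbb P(|h_i|<1)$. By Cauchy–Schwarz, $\mathbb E\tilde h_i^2\ge d_i\,\mathbb P(|h_i|<1)^2$. Also $\mathbb E\tilde h_i^2\ge\mathbb P(|h_i|\ge1)$. One of these two bounds is at least $d_i/4$. ∎

This settles $p\ge2$. For the rest of the article we assume that **$\rho'$ is concave on $(0,\infty)$**, which includes $1\le p\le2$. Then $ct\le\rho(t)\le Ct^2$ for $t\ge1$.

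### 3.3 A Decoupling Inequality

A large coefficient $\hat u_i$ forces the subgradient $s_i$ to have the same sign. For an independent data set, symmetry makes the two signs of $s_i$ equally likely. We will show that, if there are few large coefficients, such a data set can be found close to the original one. This limits their size.

Couplings of this kind go back to Marton [16] and Talagrand [20]. Bregman transport costs appear in [6], and mutual information is used to control data-dependent selection in [19]. Symmetry plays a role similar to that of Anderson's inequality [1] in the study of minimum norm interpolation [13].

We write $H(\nu\mid\mu)$ for relative entropy and use two inequalities of Talagrand [20]. If $t\mapsto t+\xi(t)$ is the nondecreasing map that pushes a measure $\gamma$ on $\mathbb R$ to $\nu$, then
$$\int\xi^2d\gamma\le2H(\nu\mid\gamma)\ \text{ for }\gamma=\mathcal N(0,1),\qquad\int\min(\xi^2,|\xi|)\,d\gamma\le CH(\nu\mid\gamma)\ \text{ for }d\gamma=\tfrac12e^{-|t|}dt. \tag{6}$$

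**Lemma 3.** *Let $H=H(\nu\mid\mu)<\infty$, and let $t+\xi(t)$ be the nondecreasing map pushing $\mu$ to $\nu$. Let $a(t)=t+a_0+g(t)$ with $g$ nonincreasing and $g(0)=0$, and put $Q=\int g^2d\mu$. For a component $\psi$ of an admissible penalty and $s(t)\in\partial\psi(a(t))$, let*
$$D=\psi(a+\xi)-\psi(a)-s\xi .$$
*Then $\int D\,d\mu\lesssim H+\sqrt{HQ}$. If $\psi$ is the Huber function with parameter $\eta$, then also $\int D\,d\mu\lesssim H/\eta$.*

*Proof.* In the Huber case $D\le\min(\xi^2/(2\eta),2|\xi|)$, so the last claim follows from (6).

For the first claim put $\kappa(t)=1+\rho'(|t|)$ and $\bar\mu(t)=\mu(t,\infty)$. Concavity of $\rho'$ gives $\kappa(4t)\le4\kappa(t)$, and $\kappa(t)\asymp\kappa(t')$ for $|t-t'|\le2$. Consequently
$$\mu(t)\asymp\mu(t')\ \text{ if }|t-t'|\le2/\kappa(t),\qquad\qquad\bar\mu(t)\asymp\mu(t)/\kappa(t)\ \text{ if }t\ge-1. \tag{7}$$
The lower bound on $\bar\mu$ follows from the first relation, and the upper bound from convexity of $\rho$.

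The measure $\psi''$ has bounded mass on $[-1,1]$ and bounded density elsewhere. Moreover
$$D\le|\xi|\,\psi''\big([a-|\xi|,a+|\xi|]\big)\lesssim|\xi|\,\kappa(\xi). \tag{8}$$

Let $\Theta$ be the increasing map that pushes $\mu$ to the Laplace law. By (7), $\Theta'(t)=\mu(t)/\bar\mu(|t|)\asymp\kappa(t)$. Put $z(t)=\Theta(t+\xi(t))-\Theta(t)$. Relative entropy is invariant under $\Theta$, so (6) gives $\int\min(z^2,|z|)\,d\mu\lesssim H$.

At least half of an interval of length $|\xi|$ lies outside $(-|\xi|/4,|\xi|/4)$, so $|z|\gtrsim|\xi|\kappa(\xi)$. If $|\xi|\le1$, then also $|z|\gtrsim|\xi|\kappa(t)$. Writing $\kappa=\kappa(t)$ from now on, we conclude that
$$\int_{\kappa|\xi|\ge1}D\,d\mu\lesssim H,\qquad\int_{\kappa|\xi|<1}\kappa^2\xi^2\,d\mu\lesssim H .$$
On the set $\{\kappa|\xi|<1\le\kappa|g|\}$, (8) gives $D\lesssim\kappa|\xi||g|$. This set contributes at most $C\sqrt{HQ}$.

It remains to treat $E=\{\kappa|\xi|<1,\ \kappa|g|<1\}$. We claim that on $E$
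$$\xi^2\lesssim H/(\mu\kappa),\qquad g^2\lesssim Q\kappa/\mu . \tag{9}$$
By symmetry let $t\ge0$. The half-line $(t+\xi,\infty)$ has $\nu$-measure $\bar\mu(t)$. Relative entropy dominates the squared Hellinger distance, so
$$\Big(\sqrt{\bar\mu(t+\xi)}-\sqrt{\bar\mu(t)}\Big)^2\le H .$$
Between $t$ and $t+\xi$ the derivative of $\sqrt{\bar\mu}$ has size $\asymp\sqrt{\mu\kappa}$, by (7). This proves the first bound. The second follows from $g(t)^2\bar\mu(t)\le Q$, which holds by monotonicity of $g$.

In (8), the part of $\psi''$ with bounded density contributes at most $C\int_E\xi^2d\mu\lesssim H$. The other part contributes
$$\int_{[-1,1]}\psi''(dy)\int_E|\xi|\,\mathbf 1\{|a-y|\le|\xi|\}\,d\mu .$$
In the inner integral, $|t-t_0|\le|\xi|+|g|<2/\kappa$ with $t_0=y-a_0$. So $\mu$ and $\kappa$ are comparable to their values $\mu_0,\kappa_0$ at $t_0$. By (9) the inner integral is at most
$$C\mu_0\sqrt{\frac H{\mu_0\kappa_0}}\left(\sqrt{\frac H{\mu_0\kappa_0}}+\sqrt{\frac{Q\kappa_0}{\mu_0}}\right)\lesssim H+\sqrt{HQ}.\qquad∎$$

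Let $P$ be the law of $x=(u,\varepsilon)$. For a second pair $x'=(u',\varepsilon')$ with data $f'$, define
$$\mathcal D^\psi=N^\psi(f)-N^\psi(f')-\langle r^\psi(f'),f-f'\rangle .$$

**Lemma 4.** *Let $H=H(\nu\mid P)<\infty$. There is a coupling of $x\sim\nu$ and $x'\sim P$ such that, for every admissible penalty,*
$$\mathbb E\mathcal D^\psi\lesssim H+\sqrt{Hd}. \tag{10}$$
*If $\psi$ is smoothed on $S$ with parameter $\eta$, then also*
$$\mathbb E\mathcal D^\psi\lesssim H/\eta+\Big(H\sum_{i\notin S}Q_i\Big)^{1/2}. \tag{11}$$

*Proof.* Use Knothe's coupling [12]. Each $x_j$ is the image of $x_j'$ under the nondecreasing map onto the conditional law, under $\nu$, of the $j$th coordinate given $x_1,\dots,x_{j-1}$. Let $H_j$ be the entropy of this conditional law relative to the $j$th factor of $P$. It depends only on $x_1',\dots,x_{j-1}'$, and $\sum_j\mathbb EH_j=H$.

Let $\hat u'$ and $s'$ belong to the data $f'$, and put $\xi=u-u'$. Using $\hat u'+\xi$ as a competitor for the data $f$ gives
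$$\mathcal D^\psi\le\tfrac12\|\varepsilon-\varepsilon'\|^2+\sum_i\big[\psi_i(\hat u_i'+\xi_i)-\psi_i(\hat u_i')-s_i'\xi_i\big].$$
The first term has expectation at most $H$ by (6). For the $i$th summand, condition on all coordinates of $x'$ except $u_i'$. By Lemma 2, Lemma 3 applies. After averaging, the summand has expectation at most $C(\mathbb EH_i+\sqrt{Q_i\,\mathbb EH_i})$, and at most $C\,\mathbb EH_i/\eta$ if $i\in S$. Sum over $i$ and use Cauchy–Schwarz. ∎

To turn this into a count of large coefficients, we use the dual functional
$$\Phi_f^\psi(r)=\langle r,f\rangle-\tfrac12\|r\|^2-\sum_i\psi_i^*\big((K^Tr)_i\big),$$
where $\psi_i^*\ge0$ is the convex conjugate. Expanding squares gives
$$N^\psi(f)-\Phi_f^\psi(r)=\tfrac12\|r-r^\psi(f)\|^2+\sum_i\Big[\psi_i(\hat u_i)+\psi_i^*\big((K^Tr)_i\big)-\hat u_i(K^Tr)_i\Big]. \tag{12}$$
All terms are nonnegative, and they vanish for $r=r^\psi(f)$. Hence $N^\psi(f)=\max\Phi_f^\psi$ and $\mathcal D^\psi=N^\psi(f)-\Phi_f^\psi(r^\psi(f'))$.

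Fix $t\ge1$ and $z\in\{-1,0,1\}^n$. Let $M$ be the number of indices with $z_i\neq0$ and $z_i\hat u_i<t$. Let $r(\cdot)$ be any odd map. For $x'\sim P$ the law of $f'$ is symmetric, so $z_i(K^Tr(f'))_i\le0$ with probability at least $\frac12$. If this happens and $z_i\hat u_i\ge t$, the $i$th bracket in (12) is at least $\psi_i(t)\ge\rho(t)/2$. Therefore
$$\rho(t)\big(\|z\|_1-2\,\mathbb EM\big)\le4\,\mathbb E\big[N^\psi(f)-\Phi_f^\psi(r(f'))\big]. \tag{13}$$

A *label* is a random vector $\zeta\in\{-1,0,1\}^n$ defined jointly with $x\sim P$. Apply Lemma 4 to each conditional law of $x$ given $\zeta$. This produces $x'\sim P$ independent of $\zeta$, and the average of the relative entropies is the mutual information $I=I(\zeta;x)$. By Jensen's inequality, (10) and (11) hold with $I$ in place of $H$. Averaging (13) with $z=\zeta$ and $r=r^\psi$ gives
$$\rho(t)\big(\mathbb E\|\zeta\|_1-2\,\mathbb EM\big)\lesssim I+\sqrt{Id}. \tag{14}$$

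### 3.4 Counting Large Coefficients

At level $t$, only the indices with $d_i\ge t^{-8}$ matter. There are at most $dt^8$ of them, which removes $n$ from the problem. Put
$$j(t)=\sum_{i:\ d_i\ge t^{-8}}\mathbb P(|\hat u_i|\ge t),\qquad X=\mathbb E\|h\|^2 .$$
To handle the other indices we use a noisy copy of the error,
$$y=w+\tau A^{-1/2}Z,$$
where $Z$ is an independent standard Gaussian vector and $\tau>0$. Comparing the conditional law of $y$ with $\mathcal N(0,\tau^2A^{-1})$, and using (3) and Lemma 2, gives
$$I(y;x)\le\frac{\mathbb E\|w\|_A^2}{2\tau^2}\le\frac X{2\tau^2}. \tag{15}$$
Also, $y_i-h_i$ is the sum of $-h_i^0$ and an independent $\mathcal N(0,\tau^2d_i)$ variable.

**Lemma 5.** *For every admissible penalty, $X\lesssim d+\int_2^\infty t\,j(t)\,dt$.*

*Proof.* Fix $t\ge2$, take $\tau=t^2$, and let $\mathcal L=\{i:d_i<t^{-8}\}$. Define $\zeta_i=\operatorname{sign}y_i$ if $i\in\mathcal L$ and $|y_i|>3t$, and $\zeta_i=0$ otherwise. Let $B_i$ be the union of the events
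$$\{|y_i-h_i|>t/2\},\qquad\{|g_i|>t/2\},\qquad\{|\bar h_i|>1,\ |u_i|>t\},$$
and put $b(t)=\sum_{i\in\mathcal L}\mathbb P(B_i)$.

We bound the Gaussian part of $y_i-h_i$ by its fourth moment, using $\sum_{\mathcal L}d_i^2\le dt^{-8}$. For the third event we use independence and Lemma 2. This gives
$$b(t)\le\sum_i\mathbb P(|h_i^0|>t/4)+Cdt^{-4}+\sum_i\mathbb P(|g_i|>t/2)+Cde^{-ct}.$$
Since $\mathbb E\|h^0\|^2=d$ and $\sum_iQ_i\lesssim d$, we have $\int_2^\infty t\,b(t)\,dt\lesssim d$.

Let $i\in\mathcal L$ and suppose that $B_i$ does not occur. Then $|h_i|>4t$ implies $\zeta_i\ne0$. In turn, $\zeta_i\neq0$ implies $|\bar h_i|>1$, hence $|u_i|\le t$, and hence $\zeta_i\hat u_i\ge t$. So $\mathbb EM\le b(t)$. By (14), (15) and $d\le X$,
$$\sum_{i\in\mathcal L}\mathbb P(|h_i|>4t)\le3b(t)+CXt^{-3}.$$
The sum over $i\notin\mathcal L$ is at most $j(t)+Cdt^8e^{-ct}$.

Now write $X=32\int_0^\infty t\sum_i\mathbb P(|h_i|>4t)\,dt$, and use the Huber bound of Theorem 2 on $[0,t_0]$. For $t_0\ge2$ we obtain
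$$X\le Ct_0^2d+C\int_2^\infty t\,j(t)\,dt+CX/t_0 .$$
Since $X$ is finite, the last term can be absorbed by taking $t_0$ large. ∎

**Theorem 3.** *Let $\rho'$ be concave on $(0,\infty)$. For every $K$ and every admissible penalty, in particular for the MAP estimate,*
$$\mathrm{MSE}(\hat u)\le Cd\left(1+\int_2^{2+d}\frac{t\log t}{\rho(t)^2}\,dt\right).$$

*Proof.* For $t\ge2$ take the label
$$\zeta_i=\operatorname{sign}(\hat u_i)\,\mathbf 1\{|\hat u_i|\ge t,\ d_i\ge t^{-8}\}. \tag{16}$$
Then $M=0$ and $\mathbb E\|\zeta\|_1=j(t)$. With $\pi_i=\mathbb P(\zeta_i\ne0)$, the entropy of $\zeta_i$ is at most
$$\pi_i\log(2e/\pi_i)\le\pi_i\log(2et^{12})+t^{-12}.$$
Summing over at most $dt^8$ indices gives
$$I\lesssim\big(j(t)+dt^{-4}\big)\log t . \tag{17}$$

Put $\tilde j=j(t)+dt^{-4}$. By (14),
$$\tilde j\le dt^{-4}+C\frac{\log t}{\rho(t)}\,\tilde j+C\frac{\sqrt{\tilde j\,d\log t}}{\rho(t)} .$$
For large $t$ the terms containing $\tilde j$ can be absorbed. For bounded $t$ we use $j(t)\le dt^8$. Since $\rho(t)\lesssim t^2$, it follows that
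$$j(t)\lesssim d\,\frac{\log t}{\rho(t)^2}\qquad(t\ge2). \tag{18}$$

For $t\ge2+d$ we consider one coefficient at a time. Suppose that $\{\pm\hat u_i\ge t\}$ has probability $e^{-H}>0$. Conditioning $P$ on this event gives a law of relative entropy $H$. By (10) and (13) with $z=\pm e_i$, we have $t\lesssim H+\sqrt{Hd}$, and so $H\ge ct$. Thus $j(t)\le2dt^8e^{-ct}$ and
$$\int_{2+d}^\infty t\,j(t)\,dt\lesssim d . \tag{19}$$
Insert (18) and (19) into Lemma 5. ∎

The integral in Theorem 3 is bounded for the $\ell_p$ prior with $1<p\le2$. Together with (4) and Theorem 2, this proves the first half of (2). The integral is also bounded as soon as $\rho(t)\gtrsim t(\log t)^{1+\delta}$ for large $t$ and some $\delta>0$. In all cases it is at most $C\log^2(e+d)$.

## 4 The Exact Order for the $\ell_1$ Prior

Throughout this section $\rho=|\cdot|$, and
$$L=\log(e+d),\qquad\theta=L^{-36},\qquad S=\{i:d_i\ge\theta\},\qquad\text{so that }|S|\le d/\theta .$$

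### 4.1 A Sharp Upper Bound

Theorem 3 loses a second logarithm because it allows every dyadic range of $t$ to be extremal at once. We rule this out by smoothing the penalty on $S$, with a different parameter $\eta$ for each $t$. The costs of these smoothings telescope. First we show that the coefficients outside $S$ need no smoothing.

**Lemma 6.** *For every admissible penalty, $\sum_{i\notin S}Q_i\lesssim d/L$.*

*Proof.* Let $\sigma_i=\operatorname{sign}u_i$, and let $\chi$ be soft thresholding at $1/(4L)$. Then
$$g_i^2\le|g_i|/L+2L\,|\chi(h_i)-\chi(\bar h_i)|+g_i^2\,\mathbf 1\{|g_i|>L\}.$$
By monotonicity in $u_i$,
$$\mathbb E|g_i|=q_i,\qquad\mathbb E|\chi(h_i)-\chi(\bar h_i)|=-\mathbb E[\sigma_i\chi(h_i)].$$
On each half-line, $|g_i|$ is monotone and $1$-Lipschitz in $u_i$. Hence $\mathbb P(|g_i|>t)\le e^{1-t}\,\mathbb P(|g_i|>1)\le e^{1-t}q_i$ for $t\ge1$. The third term therefore has expectation at most $Cq_i/L$. By Lemma 2 it remains to show
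$$\Big|\mathbb E\sum_{i\notin S}\sigma_i\chi(h_i)\Big|\lesssim d/L^2. \tag{20}$$

Theorem 3 gives $X\lesssim dL^2$. Take $y$ as in (15) with $\tau=L^4$, and put $z_i=y_i-h_i$. This is a sum of independent Gaussian variables and weighted signs, with variance at most $2L^8d_i$. Therefore
$$\sum_{i\notin S}\mathbb Ez_i^4\lesssim L^{16}\theta d=L^{-20}d .$$
With $\gamma=L^{-6}/8$ we have
$$|\chi(h_i)-\chi(y_i)|\le\gamma\,\mathbf 1\{|h_i|>1/(8L)\}+z_i^4/\gamma^3 .$$
So replacing $h_i$ by $y_i$ in (20) costs at most $C(\gamma L^2X+L^{-2}d)\lesssim d/L^2$.

Next, $\chi(y_i)^2\lesssim h_i^2+L^2z_i^4$, which gives $\sum_{i\notin S}\mathbb E\chi(y_i)^2\lesssim dL^2$. By Pinsker's inequality and the independence of the signs,
$$\mathbb E\big\|\mathbb E[\sigma\mid y]\big\|^2\le2\sum_iI(\sigma_i;y)\le2I(x;y)\lesssim dL^{-6}.$$
Cauchy–Schwarz now yields $|\mathbb E\sum_{i\notin S}\sigma_i\chi(y_i)|\lesssim d/L^2$, and (20) follows. ∎

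**Theorem 4.** *For the $\ell_1$ prior and every $K$,*
$$\mathrm{MSE}(\hat u_{\rm MAP})\le Cd\log(e+d)\le C\log(e+n)\,\mathrm{MSE}(\hat u_{\rm CM}).$$

*Proof.* Let $N$, $\Phi_f$ and $j$ refer to the $\ell_1$ penalty. Let $N^\eta$, $r^\eta$ and $\mathcal D^\eta$ refer to the penalty smoothed on $S$ with parameter $\eta$. Define the cost of smoothing by
$$R(\eta)=\mathbb E\big[N(f)-\Phi_f(r^\eta(f))\big]\ge0 .$$

*Step 1: the costs telescope.* We claim that
$$\int_0^\theta R(\eta)\,\eta^{-2}\,d\eta\le2d . \tag{21}$$
For $\|K^Tr\|_\infty\le1$ put $\Pi(r)=\frac12\sum_{i\in S}\big(1-(K^Tr)_i^2\big)\ge0$. For fixed $f$, the maximum
$$V(\eta)=\max_{\|K^Tr\|_\infty\le1}\{\Phi_f(r)+\eta\Pi(r)\}$$
is attained at $r^\eta$, by (12). The function $V$ is convex and nondecreasing, $V(0)=N(f)$, and $\Pi(r^\eta)\in\partial V(\eta)$. For almost every $\eta$,
$$\frac{N(f)-\Phi_f(r^\eta)}{\eta^2}=\frac{V(0)-V(\eta)+\eta V'(\eta)}{\eta^2}=\frac{\mathrm d}{\mathrm d\eta}\,\frac{V(\eta)-V(0)}\eta .$$
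The integral over $(0,\theta)$ is thus at most $(V(\theta)-V(0))/\theta\le\Pi(r^\theta)$.

Consider the estimator with parameter $\theta$. For $i\in S$, the inequality $|s_i|<1$ forces $|\hat u_i|<\theta$. We have $1=\partial\hat u_i/\partial u_i+|\partial h_i/\partial u_i|$, and $\hat u_i$ is monotone in $u_i$. Since the Laplace density is at most $\frac12$, integrating over the event gives $\mathbb P(|\hat u_i|<\theta)\le\theta+q_i$. By Lemma 2, $\mathbb E\Pi(r^\theta)\le\frac12(\theta|S|+2d)\le2d$. This proves (21).

*Step 2: counting with a smoothed subgradient.* Let $2\le t\le2+d$. Take the label (16) of the MAP estimate and the associated copy $x'$. By the definitions,
$$N(f)-\Phi_f(r^\eta(f'))=\big[N(f')-\Phi_{f'}(r^\eta(f'))\big]+\mathcal D^\eta+(N-N^\eta)(f)-(N-N^\eta)(f').$$
The last two terms cancel in expectation, because $f$ and $f'$ have the same law. Average (13) over the label, with the odd map $r=r^\eta$. By (11) and Lemma 6,
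$$t\,j(t)\le4R(\eta)+C\big(I/\eta+\sqrt{Id/L}\big)\le4R(\eta)+C\big(I/\eta+\eta d/L\big).$$

By (17), $I\lesssim L(j(t)+dt^{-4})$. Choose $\eta=C_1L/t$, with a constant $C_1\ge2$ large enough to absorb the term containing $j(t)$. For $t\ge T:=C_1L/\theta$ we have $\eta\le\theta$, and we obtain
$$t\,j(t)\lesssim R(C_1L/t)+d/t\qquad(T\le t\le2+d).$$

*Step 3: integration.* The substitution $\eta=C_1L/t$ and (21) show that this range contributes at most $CdL$ to $\int t\,j(t)\,dt$. By (18), the range $2\le t\le T$ contributes at most $Cd\log^2T\lesssim dL$. The range $t\ge2+d$ is covered by (19). Lemma 5 and (4) finish the proof. ∎

The results also apply to regression with an arbitrary design. Let $Y=W\beta+u$, where $W$ has rank $k<n$ and $u\sim\mu^{\otimes n}$. Choose $K_0$ with kernel equal to the range of $W$. In the limit of Lemma 1 we have $d\to k$, and the MAP estimate becomes the maximum likelihood residual. Hence $\ell_p$ regression with matching errors satisfies $\mathbb E\|W(\hat\beta-\beta)\|^2\le C_pk$ for $p>1$. Least absolute deviations with Laplace errors satisfies the bound $Ck\log(e+k)$ whenever its fit is almost surely unique. No condition on the leverages is needed.

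### 4.2 A Matching Example

In the first example of Section 2.2, the MAP estimate has a coefficient of size $\sqrt n$. We now construct an operator for which it has one of size $\sqrt{n\log n}$. One block of rows calls for a large total weight on a family of columns. A second block reads off a sign pattern and moves at least half of that weight to a single column.

**Theorem 5.** *For every $n\ge2$ there is an operator $K$ such that, for the $\ell_1$ prior,*
$$\mathrm{MSE}(\hat u_{\rm MAP})\ge c\log n\cdot\mathrm{MSE}(\hat u_{\rm CM}).$$

*Proof.* We may assume that $n$ is large. Put $k=\lfloor\frac14\log_2n\rfloor$, $b=\lfloor n/(2k)\rfloor$ and $\delta=1/(8n)$. Let $K_0$ have the following columns in $\mathbb R^k\times\mathbb R^k$:

1. $b$ copies of $(e_j,e_j)$ for each $j\le k$;
2. the vectors $(4e_j,0)$ and $(0,4e_j)$ for each $j\le k$;
3. for one $v$ from each pair $\pm v\in\{-1,1\}^k$, the two vectors
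$$a_v=\Big(\frac{8v}k,\ 0\Big),\qquad\tilde a_v=\Big((1-\delta)\frac{8v}k,\ \delta\frac{4v}{k-1}\Big);$$
4. zero columns, up to a total of $n$.

*Typical data.* Write $K_0u=(\alpha,\beta)$. Let $\Gamma_j$ be the sum of the coefficients of $u$ on the copies of $(e_j,e_j)$. The $\Gamma_j$ are independent and log-concave with variance $2b$, so their densities are at most $C/\sqrt b$. Both $\alpha_j$ and $\beta_j$ differ from $\Gamma_j$ by at most $4U$, where $U$ is the sum of $|u_i|$ over the columns of types 2 and 3. Moreover $\mathbb EU\lesssim n^{1/4}=o(\sqrt b/k)$.

Put $\sigma_j=\operatorname{sign}\Gamma_j$. With probability tending to one, the following all hold:

* $\|u\|_1\le2n$;
* $\sigma_j\alpha_j>1$ and $\sigma_j\beta_j>1$ for all $j$;
* $|\alpha_j|\ge c\sqrt b$ for more than half of the indices $j$.

We work on this event.

*Optimality conditions.* Take any minimizer of the $\ell_1$ norm subject to the data $(\alpha,\beta)$. Write it as a combination of signed columns with nonnegative weights, so that $a_v$ and $\tilde a_v$ now range over all $v\in\{-1,1\}^k$. The total weight is at most $2n$.

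By linear programming duality there is a pair $(r,r')$ whose inner product with every signed column is at most $1$, with equality for the columns that are used. In particular
$$\|r\|_\infty\le\tfrac14,\qquad\|r'\|_\infty\le\tfrac14,\qquad\|r\|_1\le k/8 .$$
So no column of type 1 or 4 is used.

The columns $\tilde a_v$ contribute at most $8n\delta=1$ to each $|\beta_j|$. Hence $(0,4\sigma_je_j)$ is used for every $j$, and $r'=\sigma/4$. The constraint for $\tilde a_v$ now reads
$$(1-\delta)\frac8k\langle v,r\rangle+\delta\,\frac{\langle v,\sigma\rangle}{k-1}\le1 .$$
For $v\ne\sigma$ it is strict, so $\tilde a_v$ is not used. For $v=\sigma$ it gives $\langle\sigma,r\rangle<k/8$.

*One column carries half of the weight.* Let $z$ be the weight of $\tilde a_\sigma$, and let $Z$ be the total weight of the $a_v$. We claim that $Z\le z$. If $Z>0$, then $\|r\|_1=k/8>\langle\sigma,r\rangle$, so $\sigma_jr_j<0$ for some $j$. Every $a_v$ that is used has $\langle v,r\rangle=\|r\|_1$, and hence $v_j=-\sigma_j$. The column $(4\sigma_je_j,0)$ is not used. Thus $0<\sigma_j\alpha_j\le\frac8k(z-Z)$, which proves the claim.

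Since $\|r\|_1\le k/8$, at least half of the indices satisfy $|r_j|<\frac14$. For these, neither of $\pm(4e_j,0)$ is used. One of them has $|\alpha_j|\ge c\sqrt b$, so
$$c\sqrt b\le\frac8k(z+Z)\le\frac{16z}k .$$
Therefore $z^2\gtrsim k^2b\gtrsim n\log n$.

By Lemma 1 and Fatou's lemma, $\mathbb E\|\hat u_{\rm MAP}\|^2\gtrsim n\log n$ for $K=\Lambda K_0$ with $\Lambda$ large. Since $\mathbb E\|u\|^2=2n$, we get $\mathrm{MSE}(\hat u_{\rm MAP})\gtrsim n\log n$, while $\mathrm{MSE}(\hat u_{\rm CM})\le2n$. ∎

Theorems 4 and 5 prove the second half of (2). In this example $n-2k\le d\le n$, so the order $d\log(e+d)$ in Theorem 4 is attained as well.

## 5 Discussion and Conclusions

For $\ell_p$ priors, the MAP estimate can be justified without changing the cost function. Under the squared error it is within a constant factor of the best estimator for $p>1$, and within a logarithmic factor for $p=1$. This holds for every forward operator and noise level. The logarithm cannot be removed, but it is caused by a small number of very large coefficients, and it disappears under the Huber cost. Bregman distances remain central to the argument: they give the identity (3), and they are the transport cost in Lemma 4.

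The scope of the results has two limits. First, the error is measured in the Euclidean norm of the identically distributed coefficients. For Besov and total variation priors this is not the $L^2$ norm of the function, and Section 2.2 shows that general weighted norms require assumptions on $K$. Second, the unknown is drawn from the prior, as the Bayes cost formalism prescribes. The advantage of MAP estimates for sparse unknowns, observed in [4], is a separate effect.

We have not determined the growth of the constant as $p\to1$, nor the exact order for other priors of linear growth, where Theorem 3 gives a squared logarithm. The total variation prior in two or more dimensions has dependent increments and is not covered. By the third example of Section 2.2, a treatment of it must use more than symmetry and log-concavity.
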